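\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\up}{^{-1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\fpr}{fpr}
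\DeclareMathOperator{\gn}{gn}

\begin{document}

\title[Generation by a regular element and an arbitrary element]
{Generation of finite simple groups of Lie type by a regular element and an arbitrary element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a sufficiently large finite simple group of Lie type, every class of regular elements and every non-trivial conjugacy class contain a generating pair, apart from explicit exceptions involving reflections or symplectic transvections. In particular, such a group is generated by two conjugates of any regular element of order greater than $2$.
\end{abstract}

\subjclass[2020]{20F05, 20D06, 20G15, 20P05}
\keywords{Simple groups of Lie type; regular element; conjugacy class; generation}
\maketitle

\section{Introduction}

By a theorem of Guralnick and Kantor \cite{GK} and of Stein \cite{Sn}, every non-identity element of a finite simple group $G$ belongs to a generating pair. More precisely, there is an element $s\in G$ such that every non-trivial conjugacy class has a member that generates $G$ together with $s$. Let us call such an element a \emph{witness}. The witnesses in \cite{GK,Sn} and in later work such as \cite{BGK} are selected for the purpose. In a group of Lie type they are usually semisimple elements of large order that lie in very few maximal subgroups. Much less is known when both conjugacy classes are prescribed.

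This is so even when the two classes coincide. Let $\gn_G(s)$ be the least number of conjugates of $s$ needed to generate $G$. Guralnick and Saxl \cite{GS} bounded this number in terms of the rank. Pellegrini and Zalesski \cite{PZ} ask which elements satisfy $\gn_G(s)=2$. The first candidates are the \emph{regular} elements, whose centralizers in the ambient algebraic group have the least possible dimension. For regular semisimple $s$, a theorem of Gow \cite{Gow} gives $\gn_G(s)\leq 3$ (see \cite[\S1]{PZ}). It is shown in \cite{PZ} that three regular unipotent elements always suffice to generate $G$, and it is conjectured there that two conjugate ones suffice, unless $G=PSL_2(q)$ with $q$ even or $q=9$. This is verified in \cite{PZ} for several families of small rank and for linear groups over prime fields.

We show that, in a large group, an arbitrary regular element can be paired with an arbitrary non-trivial class. There is only one obstruction. Call a pair $(s,x)$ of non-identity elements of $G$ \emph{exceptional} if $G$ can be identified with one of the following matrix groups so that the stated conditions hold:
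\begin{itemize}
\item[(E1)] $\Om_{2r+1}(q)$ with $q$ odd, $-x$ is a reflection, and $-1$ is an eigenvalue of $s$;
\item[(E2)] $Sp_{2r}(q)$ with $q$ even, $x$ is a transvection, and $1$ is an eigenvalue of $s$.
\end{itemize}
For $r=1$ this says that $s$ and $x$ are involutions of $PSL_2(q)$. Case (E1) includes $PSp_4(q)\cong\Om_5(q)$. For $Sp_4(q)$ with $q$ even there are two identifications to consider, which differ by a graph automorphism.

\begin{theo}\label{main}
There is an absolute constant $N$ with the following property. Let $G$ be a finite simple group of Lie type with $|G|>N$, let $s\in G$ be regular and let $1\neq x\in G$. Then $G=\lan s,y\ran$ for some conjugate $y$ of $x$ if and only if $(s,x)$ is not exceptional.
\end{theo}

No assumption is made on the orders or the Jordan decompositions of $s$ and $x$, on the characteristic or on the size of the field. The Suzuki and Ree groups are included.

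\begin{corol}\label{cor1}
Let $G$ be a finite simple group of Lie type with $|G|>N$. Then $\gn_G(s)=2$ for every regular element $s$ of order greater than $2$. In particular, the conjecture of Pellegrini and Zalesski holds for all but finitely many groups.
\end{corol}

For most classical groups we obtain all the witnesses. Recall that a matrix is \emph{cyclic} if its minimal and characteristic polynomials coincide.

\begin{corol}\label{cor2}
Let $G$ be one of $PSL_n(q)$ or $PSU_n(q)$ with $n\geq 3$, $PSp_n(q)$ with $n\geq 6$, or $\Om_n(q)$ with $nq$ odd and $n\geq 5$. Suppose that $|G|>N$. Then $s\in G$ is a witness if and only if it is represented by a cyclic matrix and, in case $G=Sp_n(q)$ with $q$ even, $1$ is not an eigenvalue of $s$.
\end{corol}

Theorem \ref{main} follows from a quantitative statement. Let $\PP(s,x)$ be the proportion of elements $y\in x^G$ with $G=\lan s,y\ran$.

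\begin{theo}\label{prob}
Let $G$ be a finite simple group of Lie type with field parameter $q$, and let $r$ be the rank of the ambient algebraic group. The following hold as $|G|\to\infty$, uniformly over all non-exceptional pairs $(s,x)$ with $s$ regular and $x\neq1$:
\begin{enumerate}[$(1)$]
\item if $r$ is bounded, then $\PP(s,x)\to 1$;
\item if $s$ is unipotent, then $\PP(s,x)\geq (1-q\up)^2-o(1)$;
\item in all cases, $\PP(s,x)\geq c/\log^2(r+1)$ for an absolute constant $c>0$.
\end{enumerate}
\end{theo}

The bounds in (2) and (3) are best possible, apart from the value of $c$; see Remark \ref{sharp}. For algebraic groups no largeness assumption is needed. Here exceptional pairs are defined by (E1) and (E2), applied to $SO_{2r+1}(k)$ in characteristic different from $2$ and to $Sp_{2r}(k)$ in characteristic $2$, and the identification may be any bijective isogeny.

\begin{theo}\label{alg}
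Let $\GG$ be a simple algebraic group of adjoint type over an algebraically closed field $k$ that is not algebraic over a finite field. Let $s\in\GG$ be regular and let $1\neq x\in\GG$. Then $\lan s,y\ran$ is Zariski dense in $\GG$ for some conjugate $y$ of $x$ if and only if $(s,x)$ is not exceptional.
\end{theo}

In type $A$, Theorem \ref{alg} is contained in a theorem of Gerhardt \cite{Ge}. Burness, Gerhardt and Guralnick treat classes of elements of prime order in symplectic and orthogonal groups \cite{BGG2}, and certain pairs of large classes in exceptional groups \cite{BGG1}. The existence of some topological partner for each $x\neq 1$ is due to Guralnick \cite{Gu}.

Our strategy is as follows. The Gauss decomposition of Ellers and Gordeev shows that, for generic $y$, the closure of $\lan s,y\ran$ contains a maximal torus. We then compare dimensions of fixed point varieties, as in \cite{BGG1}, and a short argument with roots produces (E1) and (E2). No list of maximal subgroups is used. We pass to finite groups of bounded rank by means of the results of Larsen and Pink \cite{LP}; a similar passage is made in \cite{GLLS}. In large rank we use the probabilistic method of \cite{LSh,GK}. The known bounds for fixed point ratios are too weak when $x$ has an eigenspace of bounded codimension, and most of the work concerns this case. The classification of finite simple groups enters only through Proposition \ref{known}.

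We have not estimated $N$, so our results on finite groups leave a finite, unspecified set of groups untreated. Some restriction is necessary: $PSL_2(9)$ is not generated by two conjugate unipotent elements \cite[Lemma 3.1]{GS}.

\subsubsection*{Notation}
Throughout, $\GG$ is a simple algebraic group of adjoint type and rank $r$ over an algebraically closed field $k$ of characteristic $p\geq0$. We fix a maximal torus $\TT$ and opposite Borel subgroups $\BB=\TT\UU$ and $\TT\UU^-$, and denote by $\Phi$ the root system and by $W$ the Weyl group. The Steinberg map $\chi:\GG\to\TT/W$ sends an element to the class of its semisimple part. An element $s$ is regular if $\dim C_{\GG}(s)=r$; this notion is invariant under isogenies. If $K\supseteq k$ is an algebraically closed field, a $K$-point of an irreducible $k$-variety is \emph{generic} if it lies in no proper closed $k$-subvariety.

A finite simple group of Lie type has the form $G=(\GG^\si)'$, where $k=\overline{\FF}_p$ and $\si$ is a Steinberg endomorphism. Its field parameter $q=q_\si$ is the absolute value of the eigenvalues of $\si$ on the character group of a $\si$-stable maximal torus. This is a power of $\sqrt p$, and $|G|/q^{\dim\GG}$ lies between positive constants that depend only on $r$. We use \cite{MT} as a general reference.

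We write $J_m$ for a unipotent Jordan block of size $m$, and $X$ for an indeterminate. If $x$ is a linear transformation of a vector space over a field $F$, we set $\nu(x)=\min_{\lam\in F}\rk(x-\lam)$.

\section{Preliminaries}

By \cite[\S3]{St1}, an element of $\GG$ is regular if and only if its unipotent part is regular in the connected centralizer of its semisimple part. By \cite[Theorem 1.1]{St1}, a regular element lies in only finitely many Borel subgroups, and hence in only finitely many parabolic subgroups.

\begin{lemma}\label{jordan}
Let $V$ be a finite-dimensional vector space over $k$.
\begin{enumerate}[$(1)$]
\item An element of $SL(V)$ or $Sp(V)$ is regular if and only if it is cyclic.
\item Let $s\in SO(V)$ be regular, where $\dim V$ is even if $p=2$. Then $s$ is cyclic, or has two invariant factors, the smaller of which divides $X^2-1$.
\item Let $p\neq2$ and let $\dim V$ be odd. Then $s\in SO(V)$ is cyclic if and only if it is regular and does not have the eigenvalue $-1$. If a regular element has the eigenvalue $-1$, the corresponding eigenspace has dimension $2$.
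\end{enumerate}
\end{lemma}

\begin{proof}
In $Sp(V)$ and $SO(V)$, the connected centralizer of a semisimple element is a product of general linear groups, one for each pair of eigenvalues $\lam^{\pm1}\neq\pm1$, and of the symplectic or special orthogonal groups of the eigenspaces for $\pm1$. In the linear case only general linear groups occur. The regular unipotent elements of $GL_m$, of $Sp_m$ and of $SO_m$ with $m$ odd are those with Jordan form $J_m$. For $m$ even, those of $SO_m$ have Jordan form $\diag(J_{m-2},J_2)$ if $p=2$ and $m\geq4$, and $\diag(J_{m-1},J_1)$ otherwise; see \cite{LSe}. Finally, for $p\neq 2$ the $(-1)$-eigenspace of a semisimple element of $SO(V)$ has even dimension.
\end{proof}

By a quadratic form on a symplectic space in characteristic $2$ we always mean one whose polar form is the given symplectic form. The next lemma is well known; its first assertion goes back to Dye \cite{Dy}.

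\begin{lemma}\label{forms}
Let $V$ be a symplectic space over a perfect field of characteristic $2$. Every $h\in Sp(V)$ preserves a quadratic form $\kappa$, and the $h$-invariant quadratic forms are the forms $\kappa+\ell^2$, where $\ell$ is an $h$-invariant linear form. The transvection $w\mapsto w+(w,v)v$ preserves a quadratic form $\kappa$ if and only if $\kappa(v)=1$.
\end{lemma}

\begin{proof}
Two quadratic forms differ by the square of a linear form. So, for any quadratic form $\kappa_0$, we have $\kappa_0\circ h-\kappa_0=\ell_0^2$ with $\ell_0$ linear. As $\ell_0$ vanishes on $\ker(h-1)$, we can write $\ell_0=\ell_1\circ(h-1)$. Then $\kappa_0+\ell_1^2$ is $h$-invariant. The other claims are immediate.
\end{proof}

\begin{lemma}\label{obstr}
Let $(s,x)$ be an exceptional pair in $G$ \textup{(}respectively, in $\GG$\textup{)} with $s$ regular. Then for every conjugate $y$ of $x$ the subgroup $\lan s,y\ran$ is proper \textup{(}respectively, not dense\textup{)}.
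\end{lemma}

\begin{proof}
In case (E1), the $(-1)$-eigenspace of $y$ is a hyperplane and that of $s$ has dimension $2$. So $s$ and $y$ have a common eigenvector. In case (E2), $s$ preserves a quadratic form $\kappa$ and a linear form $\ell\neq0$. Write $y(w)=w+(w,v)v$. If $\ell(v)=0$, then $y$ preserves $\ell$. Otherwise $\kappa(v)+a^2\ell(v)^2=1$ for some scalar $a$, and both $s$ and $y$ preserve $\kappa+(a\ell)^2$.
\end{proof}

We shall use three further groups of known results. The first is the Gauss decomposition with prescribed semisimple part, due to Ellers and Gordeev.

\begin{lemma}[\cite{CEG}]\label{gauss}
Let $1\neq x\in\GG$ and $h\in\TT$. Then $x$ is conjugate to an element of $\UU h\UU^-$.
\end{lemma}

In the next statement $\GG$ is viewed as a geometric fibre of the split adjoint group scheme over $\mathbb Z$ with root system $\Phi$. A \emph{constructible family} of subsets of $\GG$ consists of the geometric fibres of a constructible set over a base of finite type over $\mathbb Z$. By elimination of quantifiers, the subsets defined by one first-order formula in the language of fields, with varying parameters, form such a family.

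\begin{propo}[Larsen and Pink]\label{LP}
Fix the root system $\Phi$.
\begin{enumerate}[$(1)$]
\item \textup{\cite[Theorem 0.5]{LP}} The group scheme has a representation on a free $\mathbb Z$-module $\Lambda$ of finite rank with the following property. If $H<\GG$ is finite and every $H$-invariant subspace of $\Lambda\otimes k$ is $\GG$-invariant, then $(\GG^\tau)'\leq H\leq\GG^\tau$ for some Steinberg endomorphism $\tau$ with $(\GG^\tau)'$ simple.
\item \textup{\cite[Proposition 3.5 and Theorem 4.2]{LP}} Given a constructible family, there is a constant $C$ such that $|Y\cap(\GG^\si)'|\leq Cq_\si^{\dim Y}$ for every member $Y\subseteq\GG$ of the family and every Steinberg endomorphism $\si$ with $q_\si$ sufficiently large.
\end{enumerate}
\end{propo}

By Aschbacher's theorem, a maximal subgroup of a finite classical group belongs to one of the geometric classes $\mathcal C_1,\ldots,\mathcal C_8$ or to the class $\mathcal S$; we follow the definitions of \cite{KL}. It is a \emph{subspace subgroup} if it is reducible, or is the subgroup $O_n^\pm(q)$ of $Sp_n(q)$ with $q$ even.

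\begin{propo}\label{known}
Let $G$ be a finite simple classical group with field parameter $q$ and natural module of dimension $n>12$.
\begin{enumerate}[$(1)$]
\item \textup{\cite[Theorem $(*)$]{LSh}} There is an absolute constant $\delta>0$ such that $|x^G\cap M|<|x^G|^{1-\delta}$ for every $x\in G$ of prime order and every maximal subgroup $M$ that is not a subspace subgroup.
\item \textup{\cite[Theorem 7.1]{GS}} Let $M\in\mathcal S$. Then either $M$ is an alternating or symmetric group of degree $n+1$ or $n+2$ acting on its fully deleted permutation module, or $\nu(x)\geq\sqrt n/2$ for every matrix $x$ representing a non-identity element of $M$.
\item \textup{\cite{Ha}} The group $G$ has fewer than $2n^{5.2}+n\log_2\log_2q$ conjugacy classes of maximal subgroups.
\end{enumerate}
\end{propo}

\section{Algebraic groups}\label{secalg}

In this section $k$ is any algebraically closed field, $s\in\GG$ is regular and $1\neq x\in\GG$.

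\begin{lemma}\label{dominant}
The morphism $x^{\GG}\to\TT/W$ given by $y\mapsto\chi(sy)$ is dominant.
\end{lemma}

\begin{proof}
We may assume that $s\in t\UU$ with $t\in\TT$. The class $s^{\BB}$ is contained in $t\UU$ and has dimension at least $\dim\BB-r=\dim\UU$, so it is dense in $t\UU$. Let $h\in\TT$. By Lemma \ref{gauss}, $x$ has a conjugate $y=ut\up hu^-$ with $u\in\UU$ and $u^-\in\UU^-$. Then $(tu\up)y=hu^-$, and $\chi(hu^-)=\chi(h)$. Thus $(a,y)\mapsto\chi(ay)$ maps $t\UU\times x^{\GG}$ onto $\TT/W$. The image of $s^{\BB}\times x^{\GG}$ is therefore dense, and it coincides with the image of $\{s\}\times x^{\GG}$.
\end{proof}

For the next two lemmas, let $\MM$ be a proper closed subgroup of $\GG$ containing $\TT$, such that $\MM^\circ$ is reductive and $|\MM:\MM^\circ|\leq2$. Set $\CC=\MM$ if $\MM$ is connected, and $\CC=\MM\setminus\MM^\circ$ otherwise. For $z\in\GG$ put
$$\mathcal F_z=\{a\MM\in\GG/\MM: a\up za\in\CC\}.$$
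This is a closed subvariety of $\GG/\MM$ that is fixed pointwise by $z$.

Choose a Borel subgroup $\BB_1=\TT\UU_1$ of $\MM^\circ$ and an element $\dot w\in\CC$ that normalizes $\BB_1$ and $\TT$. Its image $w\in W$ satisfies $w^2=1$. Let $d$ be the multiplicity of $-1$ as an eigenvalue of $w$ on the real span of $\Phi$.

Every element of $\CC$ normalizes a Borel subgroup of $\MM^\circ$ \cite[7.2]{St2}, and so is $\MM^\circ$-conjugate to some $ut\dot w$ with $u\in\UU_1$ and $t\in\TT$. Let $\gamma$ be the sum of the positive coroots of $\MM^\circ$. As $w$ fixes $\gamma$, we have
\begin{equation}\label{limit}
\lim_{a\to0}\gamma(a)\,ut\dot w\,\gamma(a)\up=t\dot w.
\end{equation}

\begin{lemma}\label{fixs}
We have $\dim\mathcal F_s\leq d$.
\end{lemma}

\begin{proof}
Let $\TT_+=C_{\TT}(\dot w)^\circ$ and $\TT_-=\{a\dot wa\up\dot w\up:a\in\TT\}$. Then $\TT=\TT_-\TT_+$ and $\dim\TT_-=d$, and all elements of a set $\TT_-t\dot w$ are conjugate under $\TT$. If $t\in\TT_+$ and $\chi(t\dot w)=\chi(s)$, then $\chi(t^2\dot w^2)=\chi(s^2)$. As $\dot w^2\in\TT$, there are only finitely many such $t$.

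Let $Z=s^{\GG}\cap\BB_1\dot w$. If $ut\dot w\in Z$, then $\chi(t\dot w)=\chi(s)$ by \eqref{limit}, so $t$ lies in one of finitely many cosets of $\TT_-$. Hence $\dim Z\leq\dim\UU_1+d$. The set $Z$ is stable under conjugation by $\BB_1$, and its $\MM^\circ$-conjugates cover $s^{\GG}\cap\CC$. Therefore
$$\dim(s^{\GG}\cap\CC)\leq\dim Z+\dim\MM-\dim\BB_1\leq\dim\MM-r+d.$$
If $\mathcal F_s$ is non-empty, its dimension is $\dim(s^{\GG}\cap\CC)+\dim C_{\GG}(s)-\dim\MM\leq d$.
\end{proof}

\begin{lemma}\label{fixx}
Suppose that $\mathcal F_s$ and $\mathcal F_x$ are non-empty and that $\mathcal F_x$ has codimension at most $d$ in $\GG/\MM$. Then $(s,x)$ is exceptional.
\end{lemma}

\begin{proof}
As $\GG$ acts faithfully on $\GG/\MM$, we have $d\geq1$. So $\MM$ is disconnected. If $r=1$, then $\MM=N_{\GG}(\TT)$ and $\CC$ consists of involutions, and we are done. Let $r\geq2$.

Replacing $s$ and $x$ by conjugates, we may assume that $s,x\in\CC$ and that the point $\MM$ lies on a component of $\mathcal F_x$ of maximal dimension. The tangent space of $\GG/\MM$ at this point is $E=\mathrm{Lie}(\GG)/\mathrm{Lie}(\MM)$, and $x$ acts trivially on the tangent space of $\mathcal F_x$. So $x-1$ has rank at most $d$ on $E$. By \eqref{limit}, the same is true of $t\dot w-1$ for some $t\in\TT$.

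Let $\Phi_1$ be the root system of $\MM^\circ$, and let $\Psi=\Phi\setminus\Phi_1$. The space $E$ is the sum of the root spaces indexed by $\Psi$, which $t\dot w$ permutes according to $w$. Hence $w$ has at most $d$ orbits of length $2$ on $\Psi$. On the other hand, the involution $w$ is a product of reflections in $d$ mutually orthogonal roots $\be_1,\ldots,\be_d$ \cite[Lemma 5]{Ca}. Since $w$ preserves the positive roots of $\Phi_1$, every root negated by $w$ lies in $\Psi$. So the sets $\{\pm\be_i\}$ are $d$ orbits of length $2$ on $\Psi$, and $w$ fixes all the other roots in $\Psi$. In particular, setting $\be=\be_1$, every root in $\Psi\setminus\{\pm\be\}$ is orthogonal to $\be$.

Let $\al\neq\pm\be$ be a root that is not orthogonal to $\be$. Then $\al\in\Phi_1$, so the reflection in $\al$ preserves $\Psi$. It therefore sends $\be$ to a root orthogonal to $\be$, which means that the angle between $\al$ and $\be$ is $\pi/4$ or $3\pi/4$. Thus no root makes an angle $\pi/3$ with $\be$. It follows that $\be$ is a short root of $B_r$ or a long root of $C_r$. So we can write
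$$\Phi=\{\pm\ep_i\pm\ep_j: i\neq j\}\cup\{\pm m\ep_i\},\qquad \be=m\ep_1,\qquad m\in\{1,2\}.$$
The roots $\pm\ep_1\pm\ep_j$ lie in $\Phi_1$. Applying the Weyl group of $\Phi_1$, we see that $\Phi_1=\{\pm\ep_i\pm\ep_j\}$ and $\Psi=\{\pm m\ep_i\}$. If $d\geq2$, then $w$ negates some $\ep_1+\ep_j\in\Phi_1$, which is impossible. So $d=1$. If $m=2$, then $p=2$, since otherwise the commutator of the root subgroups for $\ep_1+\ep_2$ and $\ep_1-\ep_2$ would give $2\ep_1\in\Phi_1$.

Suppose that $p\neq2$. Then $\GG=SO_{2r+1}(k)$, the group $\MM$ consists of the matrices $\diag(a,\det a)$ with $a\in O_{2r}(k)$, and such a matrix acts on $E\cong k^{2r}$ as $(\det a)a$. So $x=\diag(a,-1)$, where $-a$ has determinant $-1$ and fixes a hyperplane pointwise. Hence $-x$ is a reflection. As $s\in\CC$, it has the eigenvalue $-1$.

Suppose that $p=2$. There is a bijective isogeny $\GG\to Sp_{2r}(k)$ that maps $\MM$ onto $O_{2r}(k)$, and for which the natural module has weights $\pm m\ep_i$. These weights form one orbit of the Weyl group of $\Phi_1$, so this module is irreducible for $\MM^\circ$ and isomorphic to $E$. The two modules are also isomorphic for $\MM$, because $\MM/\MM^\circ$ has no non-trivial character. Hence $x$ is a transvection. As $s\in O_{2r}(k)\setminus SO_{2r}(k)$, its fixed space has odd dimension, so $s$ has the eigenvalue $1$.
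\end{proof}

\begin{propo}\label{generic}
Suppose that $(s,x)$ is not exceptional. Let $K\supseteq k$ be algebraically closed, let $g\in\GG(K)$ be generic, and set $y=gxg\up$. Then $\lan s,y\ran$ is dense in $\GG(K)$.
\end{propo}

\begin{proof}
Let $\HH$ be the closure of $\lan s,y\ran$. By Lemma \ref{dominant}, $\chi(sy)$ is a generic point of $\TT/W$. So the semisimple part of $sy$ is conjugate to a generic point of $\TT$, on which no non-trivial character takes the value $1$. It follows that $sy$ is regular semisimple and that the closure of $\lan sy\ran$ is a maximal torus. In particular, $sy\in\HH^\circ$. The same argument applied to $x\up$ gives $sy\up\in\HH^\circ$. Hence $|\HH:\HH^\circ|\leq2$, and $s$ and $y$ lie in the same coset of $\HH^\circ$.

The finitely many proper parabolic subgroups containing $s$ are defined over $k$, and none of them contains $x^{\GG}$. So none of them contains $y$. By the theorem of Borel and Tits, $\HH^\circ$ is reductive.

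Suppose that $\HH\neq\GG(K)$. Then $\HH$ is conjugate to a subgroup $\MM$ as above. This is defined over $k$, being generated by $\TT$, some root subgroups and some cosets of $\TT$ in $N_{\GG}(\TT)$. Moreover, $\mathcal F_s(K)$ meets $g\mathcal F_x(K)$. As $g$ is generic, the $k$-variety
$$\{(h,\omega,\omega')\in\GG\times\mathcal F_s\times\mathcal F_x:\ h\omega'=\omega\}$$
projects dominantly to $\GG$. Its dimension is $\dim\mathcal F_s+\dim\mathcal F_x+\dim\MM$. So the codimension of $\mathcal F_x$ in $\GG/\MM$ is at most $\dim\mathcal F_s$. By Lemmas \ref{fixs} and \ref{fixx}, $(s,x)$ is exceptional, a contradiction.
\end{proof}

If $k$ is not algebraic over a finite field, and a product of conjugacy classes contains a topologically generating tuple over an extension of $k$, then it contains one over $k$ \cite[Theorem 2]{BGG1}. So Theorem \ref{alg} follows from Proposition \ref{generic} and Lemma \ref{obstr}.

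\section{Groups of bounded rank}

\begin{propo}\label{bounded}
Fix $\Phi$, and let $G=(\GG^\si)'$. Then $\PP(s,x)\to1$ as $|G|\to\infty$, uniformly over the non-exceptional pairs $(s,x)$ in $G$ with $s$ regular and $x\neq1$.
\end{propo}

\begin{proof}
All implied constants in this proof depend only on $\Phi$. Set $D=\dim\GG$. The pair $(s,x)$ is not exceptional in $\GG$. Indeed, an identification of $\GG$ with $SO_{2r+1}(k)$ or $Sp_{2r}(k)$ takes $G$ to a conjugate of $\Om_{2r+1}(q)$, of $Sp_{2r}(q)$ or of a Suzuki group, and a Suzuki group contains no transvection.

For $g\in\GG$ let $H_g=\lan s,gxg\up\ran$. Let $Y_1$ be the set of $g$ such that $H_g$ stabilizes a subspace of $\Lambda\otimes k$ that is not $\GG$-invariant. This set is constructible, and the same condition defines its points over any algebraically closed extension of $k$. By Proposition \ref{generic} it contains no generic point, so $\dim Y_1<D$.

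Let $\varphi(g)$ be the characteristic polynomial of $sgxg\up$ on $\mathrm{Lie}(\GG)$. Only finitely many elements of $\TT$ have a given characteristic polynomial on $\mathrm{Lie}(\GG)$, so the image of the morphism $\varphi$ has dimension $r$ by Lemma \ref{dominant}. Let $Y_2$ be the union of the fibres of $\varphi$ of dimension greater than $D-r$. Then $\dim Y_2<D$.

As $p$, $s$ and $x$ vary, the sets $Y_1$ and $Y_2$ and the fibres of $\varphi$ belong to fixed constructible families. By Proposition \ref{LP}(2), the set $Y_1\cup Y_2$ contains $O(q^{D-1})$ elements of $G$, and each fibre of $\varphi$ outside $Y_2$ contains $O(q^{D-r})$ elements of $G$.

Let $g\in G\setminus(Y_1\cup Y_2)$, and suppose that $H_g\neq G$. By Proposition \ref{LP}(1), $(\GG^\tau)'\leq H_g\leq\GG^\tau$ for some $\tau$. The least index of a proper subgroup of the simple group $G$ tends to infinity with $|G|$. So $q_\tau\leq\eta q$, where $\eta$ depends only on $G$ and tends to $0$.

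Up to conjugacy, the group $\GG^\tau$ is determined by $q_\tau$ and a symmetry of the Dynkin diagram \cite[\S22]{MT}. Its semisimple elements lie in at most $|W|$ classes of maximal tori, each of order at most $(q_\tau+1)^r$. Summing over the powers $q_\tau\leq\eta q$ of $\sqrt p$, we find that $\varphi(g)$ takes only $O(\eta^rq^r)$ values for $g$ as above. Hence there are $O(\eta^rq^D)$ such elements $g$. We conclude that $1-\PP(s,x)=O(q\up+\eta^r)$.
\end{proof}

\section{Classical groups: subspace subgroups}\label{secsub}

In this section and the next one, $G$ denotes one of the matrix groups $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$, $\Om_n^\pm(q)$ with $n$ even, or $\Om_n(q)$ with $nq$ odd. Two elements generate $G$ if and only if their images generate $G/Z(G)$. Let $V$ be the natural module, over a field $F$ of order $Q$; so $Q=q^2$ in the unitary case and $Q=q$ otherwise. Set
$$e=2\ \text{ if } G=SL_n(q),\qquad e=1\ \text{ otherwise.}$$
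We assume that $n$ is large. All asymptotic estimates refer to $n\to\infty$ and are uniform in $q$ and in the elements and subgroups considered.

Fix a regular element $s\in G$ and a non-scalar element $x\in G$. Let $g\in G$ be uniformly random, and set $y=gxg\up$ and $H=\lan s,y\ran$.

\begin{lemma}\label{count}
\begin{enumerate}[$(1)$]
\item The number of $s$-invariant subspaces of $V$ is $Q^{o(n)}$.
\item We have $|C_G(s)|\leq Q^{en/2+o(n)}$.
\item Let $h$ be a cyclic isometry of a non-degenerate space of dimension $m\leq n$ over $F$, which is unitary, symplectic or, for $q$ odd, orthogonal. Then the centralizer of $h$ in the isometry group has order at most $Q^{m/2+o(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monic polynomial $\prod\pi^{a_\pi}$ of degree at most $n$, with the $\pi$ distinct and irreducible, has $Q^{o(n)}$ monic divisors. Indeed, fix $\ep>0$ and consider $\prod(a_\pi+1)Q^{-\ep a_\pi\deg\pi}$. The factors with $Q^{\ep\deg\pi}\geq2$ are at most $1$. The other factors are bounded, in number and in size, in terms of $\ep$.

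(1) By Lemma \ref{jordan}, the $F[s]$-module $V$ is $V_1\oplus V_2$ with $V_1$ cyclic and $\dim V_2\leq2$. A submodule $U$ is determined by $U\cap V_1$, its projection $U_2$ into $V_2$, and a homomorphism from $U_2$ to the cyclic module $V_1/(U\cap V_1)$. There are at most $Q^{o(n)}$, $Q+3$ and $Q^2$ choices, respectively.

(2), (3) In the linear case $C_G(s)\subseteq F[s]$. In the other cases of (2), put $h=s$ and $m=n$. Let $\mathbf I$ be the algebraic group $GL_m$, $Sp_m$ or $O_m$ whose rational points form the isometry group, and let $\mathbf L$ be the connected centralizer of the semisimple part of $h$. As in Lemma \ref{jordan}, $\mathbf L$ is a product of general linear groups and at most two other classical groups, and the unipotent part of $h$ is regular in $\mathbf L$. So $C_{\mathbf I}(h)$ has boundedly many components, and its dimension is the rank $l$ of $\mathbf L$, where $q^l\leq Q^{m/2}$. Its identity component is the product of a unipotent group and the torus $Z(\mathbf L)^\circ$. This torus has $\prod_{i=1}^t(q^{d_i}\pm1)$ rational points, where $t$ is at most the number of distinct irreducible factors of the characteristic polynomial of $h$. The finite centralizer therefore has order $O(2^tq^l)$, and $2^t=Q^{o(n)}$ by the first paragraph.
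\end{proof}

Fix an integer $j\geq1$. Let $\VV=V^j\oplus(V^*)^j$ in the linear case, and $\VV=V^j$ otherwise, so that $|\VV|=Q^{ejn}$. Call $z\in\VV$ a \emph{$j$-frame} if its entries in $V$ are linearly independent, and so are its entries in $V^*$.

\begin{lemma}\label{frames}
Let $z$ be a $j$-frame, with $j$ fixed. Then $|Gz|\geq Q^{ejn-O(1)}$, and for every subspace $L$ of $\VV$ we have
\begin{equation}\label{equi}
\Pr(gz\in L)=|L|/|\VV|+O(Q^{j^2-n/2}).
\end{equation}
In particular, the orbit of a linearly independent $j$-tuple in $V$ has size at least $Q^{jn-O(1)}$.
\end{lemma}

\begin{proof}
If $G$ preserves a hermitian, alternating or quadratic form, view $z'\in\VV$ as a linear map $F^j\to V$ and let $\Gamma(z')$ be the pull-back of the form. In the linear case let $\Gamma(z')$ be the matrix of pairings between the entries of $z'$ in $V$ and in $V^*$. So $\Gamma$ takes values in an $\FF_p$-space $A$ of order at most $Q^{j^2}$. By Witt's theorem, or its elementary analogue for $GL(V)$, the full isometry group is transitive on the frames with a given value of $\Gamma$. So is $G$, because the stabilizer of a frame contains the isometry group of a summand of $V$ of dimension at least $n-2j$, and this covers the quotient by $G$.

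Let $\psi$ be a non-trivial character of $A$. Then $\psi\circ\Gamma=\zeta^\theta$, where $\zeta$ is a primitive $p$-th root of unity and $\theta$ is an $\FF_p$-quadratic form on $\VV$. The polar form of $\theta$ restricts to a perfect pairing between two of the $n$-dimensional summands of $\VV$, possibly equal. So its rank is at least $\log_pQ^n$, and its rank on $L$ is at least $\log_p(Q^n/|\VV:L|^2)$. The standard estimate for quadratic Gauss sums gives
$$\Big|\sum_{z'\in L}\psi(\Gamma(z'))\Big|\leq|L|\cdot|\VV:L|\cdot Q^{-n/2}=|\VV|Q^{-n/2}.$$
The proportion of non-frames in $\VV$ is $O(Q^{j-n})$. Fourier inversion on $A$ therefore yields
$$\frac{|L\cap Gz|}{|\VV|}=\frac{|L|}{|\VV|\,|A|}+O(Q^{-n/2}).$$
The case $L=\VV$ gives the bound for $|Gz|$, and dividing gives \eqref{equi}.
\end{proof}

Say that an element of $\VV$ \emph{generates} if its entries in $V$ generate $V$ as an $F[s]$-module and, in the linear case, its entries in $V^*$ generate $V^*$. For a monic irreducible factor $\pi$ of the characteristic polynomial of $s$, let $m_\pi$ be the number of invariant factors of $s$ divisible by $\pi$. By Lemma \ref{jordan}, $m_\pi=1$, except that $m_{X\pm1}$ may equal $2$ in the orthogonal case. Passing to the largest semisimple quotient of $V$, we see that a uniformly random element of $\VV$ generates with probability $\rho_j^e$, where
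$$\rho_j=\prod_\pi\prod_{i=0}^{m_\pi-1}\big(1-Q^{-(j-i)\deg\pi}\big).$$

\begin{lemma}\label{rho}
Let $z$ be a $j$-frame with $j\in\{1,2\}$. Then $gz$ generates with probability $\rho_j^e+O(Q^{-n/3})$. We have $\rho_2\geq1/6$. If $s$ is cyclic, then $\rho_2\geq2/3$ and $\rho_1\geq c_1/\log n$ for an absolute constant $c_1>0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the M\"obius function of the lattice of $F[s]$-submodules of $V$. The indicator function of the generating $j$-tuples in $V$ is $\sum_U\mu(U,V)1_{U^j}$. Here $\mu(U,V)=0$ unless $V/U$ is semisimple, and $|\mu(U,V)|\leq Q^2$ by the description of the $m_\pi$. There are $Q^{o(n)}$ terms, and the same holds for $V^*$. So the first claim follows from \eqref{equi}.

The Euler product for the zeta function of $F[X]$ shows that the product of $1-Q^{-2\deg\pi}$ over all monic irreducible $\pi\neq X$ equals $Q/(Q+1)\geq 2/3$. The at most two further factors of $\rho_2$ are at least $1/2$ each. Finally, there are at most $Q^m/m$ irreducible polynomials of degree $m$. So the sum of $Q^{-\deg\pi}$ over the factors $\pi$ of the characteristic polynomial is at most $1+\sum_{m\leq\log_2n}1/m=\log\log n+O(1)$. As $\log(1-a)\geq-a-a^2$ for $0\leq a\leq1/2$, the bound for $\rho_1$ follows.
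\end{proof}

\begin{lemma}\label{rare}
With probability $1-O(Q^{-n/3})$, every $H$-invariant subspace $U$ of $V$ with $0<\dim U\leq n/2$ lies in an eigenspace of $y$ of dimension greater than $n/2$.
\end{lemma}

\begin{proof}
Fix an $s$-invariant subspace $U$ with basis $u_1,\ldots,u_m$, where $1\leq m\leq n/2$, and let $u_0=u_1+\cdots+u_m$. Suppose that $y$ stabilizes $U$ and is not scalar on it. Then $yu_i=u'$ for some $i$ and some $u'\in U\setminus Fu_i$. For given $i$ and $u'$, the pair $(g\up u_i,g\up u')$ is uniformly distributed on an orbit of size at least $Q^{2n-O(1)}$, and it has to be one of the $Q^n$ pairs $(v,xv)$. So this event has probability at most $(m+1)Q^{m-n+O(1)}$.

If $U$ lies in an eigenspace of $y$ of dimension at most $n/2$, then $g\up u_1$ belongs to a fixed set of at most $nQ^{n/2}$ vectors. This has probability at most $nQ^{-n/2+O(1)}$. Now sum over $U$, using Lemma \ref{count}(1).
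\end{proof}

Suppose that $\nu(x)<n/2$. Then $x$ has a unique eigenvalue $\lam$ whose eigenspace has dimension greater than $n/2$. We call $S(y)=(y-\lam)V$ the \emph{support} of $y$, and denote by $S^*(y)$ the annihilator of $\ker(y-\lam)$ in $V^*$. Both spaces have dimension $\nu(x)$. If $G$ preserves a form, then $\ker(y-\lam)$ is not totally isotropic. In this case $\lam\up y$ is an isometry and $\ker(y-\lam)=S(y)^\perp$.

\begin{propo}\label{subspace}
Suppose that the image of $(s,x)$ in $G/Z(G)$ is not exceptional. Then the probability that $H$ lies in no subspace subgroup is at least $c_2/\log^2n$, for an absolute constant $c_2>0$. If $s$ is unipotent, it is at least $(1-q\up)^2-o(1)$.
\end{propo}

\begin{proof}
Let $j=\min(\nu(x),2)$. We first show that
\begin{equation}\label{irr}
\Pr(H\text{ is irreducible})\geq\rho_j^e-O(Q^{-n/3}).
\end{equation}
If $H$ is reducible, it has an invariant subspace $U$ with $0<\dim U\leq n/2$ in $V$ or, in the linear case, in $V^*$. Lemma \ref{rare} applies to both modules, and we may assume that its conclusion holds. If $\nu(x)\geq n/2$, there is no such $U$. Otherwise choose a $j$-frame $z$ with entries in $S(x)$ and, in the linear case, in $S^*(x)$. Since $U$ lies in the large eigenspace of $y$, the orthogonal complement or annihilator of $U$ is a proper $s$-invariant subspace containing $S(y)$ or $S^*(y)$. So $gz$ does not generate. Now \eqref{irr} follows from Lemma \ref{rho}.

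If $\nu(x)=1$ and $G$ is orthogonal, then $\pm x$ is a reflection. As $x\in\Om(V)$, it follows that $nq$ is odd and that $-x$ is a reflection. By hypothesis $s$ does not have the eigenvalue $-1$. So, by Lemma \ref{jordan}, $s$ is cyclic whenever $j=1$. If $s$ is unipotent, then $\rho_j^e\geq(1-q\up)^2$ by the formula for $\rho_j$. Thus \eqref{irr} and Lemma \ref{rho} prove the result, unless $G=Sp_n(q)$ with $q$ even. In that case we must also exclude invariant quadratic forms.

Suppose that $\nu(x)\geq2$. There are $q^n$ quadratic forms, and they fall into two $G$-orbits, of sizes $(q^n\pm q^{n/2})/2$. We claim that $x$ fixes a proportion at most $(1+o(1))q^{-2}$ of each orbit. By Lemma \ref{forms}, $x$ fixes at most $q^{n-\nu(x)}$ forms, which suffices if $\nu(x)\geq3$. If $\nu(x)=2$, write $V=V_1\perp V_2$, where $x$ is trivial on $V_2$ and $\dim V_1\leq4$. Whether $x$ fixes a form depends only on its restriction to $V_1$. Among the forms with a given restriction, each type occurs with proportion $1/2+o(1)$. This proves the claim. As $s$ is cyclic, it preserves at most $q$ quadratic forms. So the required probability is at least $\rho_2-q\up-o(1)\geq1/6-o(1)$. If $s$ is unipotent, then $\rho_2-q\up=1-q\up-q^{-2}\geq(1-q\up)^2$.

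Suppose that $\nu(x)=1$. By hypothesis $s$ does not have the eigenvalue $1$, so it is not unipotent and preserves a unique quadratic form $\kappa$. We have $y(w)=w+(w,v)v$ with $v$ uniformly distributed on $V\setminus\{0\}$. By the above it suffices to estimate the probability that $v$ generates and $\kappa(v)\neq1$. The latter condition holds with probability at least $1/3$. Conditioned on the value of $\kappa(v)$, the vector $v$ satisfies \eqref{equi}, by Lemma \ref{frames} applied to $\Om(V,\kappa)$. The proof of Lemma \ref{rho} then shows that $v$ generates with conditional probability $\rho_1+O(Q^{-n/3})$. So the required probability is at least $\rho_1/3-O(Q^{-n/3})$.
\end{proof}

\section{Classical groups: the other maximal subgroups}

We keep the notation of Section \ref{secsub}; the pair $(s,x)$ may now be exceptional. Let $M$ be a maximal subgroup of $G$ that is not a subspace subgroup. Let $P_M(x)$ be the probability that $H$ lies in some conjugate of $M$, and let $\fpr(x)=|x^G\cap M|/|x^G|$ be the fixed point ratio of $x$ on $G/M$. The element $s$ lies in $|C_G(s)|\,|s^G\cap M|/|M|$ conjugates of $M$. So Lemma \ref{count}(2) gives
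\begin{equation}\label{union}
P_M(x)\leq Q^{en/2+o(n)}\fpr(x).
\end{equation}

\begin{lemma}\label{large}
There is an absolute constant $b$ such that $\fpr(x)\leq Q^{-2n+o(n)}$ whenever $x$ has prime order modulo $Z(G)$ and $\nu(x)>b$.
\end{lemma}

\begin{proof}
Fix an integer $j\geq2/\delta$, with $\delta$ as in Proposition \ref{known}(1), and let $b=2j$. We can successively choose $v_1,\ldots,v_j$ so that $v_1,xv_1,\ldots,v_j,xv_j$ are linearly independent. Indeed, let $U$ be the span of the vectors already chosen. If $xv\in Fv+U$ for all $v\notin U$, then $(x-\lam)V\subseteq U$ for some $\lam\in F$, contrary to $\nu(x)>b$.

The $G$-orbit of this $2j$-tuple has size at least $Q^{2jn-O(1)}$, while its $C_G(x)$-orbit has size at most $Q^{jn}$. So $|x^G|\geq Q^{jn-O(1)}$. As $|Z(G)|\leq n$, the result follows from Proposition \ref{known}(1).
\end{proof}

\begin{lemma}\label{small}
Let $\nu=\nu(x)\leq b$. Then $\fpr(x)\leq Q^{-2en/3+o(n)}$, unless $\nu=1$ and one of the following holds:
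\begin{itemize}
\item[(a)] $M\in\mathcal C_2$ stabilizes a decomposition $V=V_1\oplus V_2$ with $\dim V_i=n/2$;
\item[(b)] $M\in\mathcal C_5$ is defined, modulo scalars, over a subfield of index $2$ in $F$;
\item[(c)] $G=SL_n(q)$ and $M\in\mathcal C_8$.
\end{itemize}
In these cases $\fpr(x)\leq Q^{-en/2+o(n)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{frames}, the $G$-orbit of $S(x)$, or of the pair $(S(x),S^*(x))$ in the linear case, has size at least $Q^{e\nu n-O(1)}$. So $\fpr(x)$ is at most $Q^{-e\nu n+O(1)}$ times the number of supports, or of such pairs, of the elements $h\in x^G\cap M$.

In case (c), the elements of $M$ are similarities of a non-degenerate form. So $\ker(h-\lam)=S(h)^\perp$ as before, and there are at most $Q^{\nu n}$ pairs. Thus $\fpr(x)\leq Q^{-e\nu n/2+O(1)}$, as required.

Let $\Sigma$ be the number of supports $S(h)$. It remains to show that $\Sigma\leq Q^{\nu n/2+o(n)}$ for $M$ as in (a) or (b), and that $\Sigma\leq Q^{(\nu-2/3)n+o(n)}$ for the other $M\notin\mathcal C_8$. Indeed, $\nu/2\leq\nu-2/3$ for $\nu\geq2$, and in the linear case the same bounds hold for the spaces $S^*(h)$, since $M$ preserves a structure of the same type on $V^*$.

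\smallskip
\emph{Class $\mathcal C_2$.} Here $V=V_1\oplus\cdots\oplus V_t$ with $\dim V_i=n/t$. If $h$ stabilizes every summand, then $S(h)$ has a basis in $\bigcup V_i$. If $hV_i=V_l\neq V_i$, then $h-\lam$ is injective on $V_i$, so $n/t\leq b$ and $S(h)$ meets $V_i\oplus V_l$. For $t=2$ only the first case occurs, and $\Sigma\leq(2Q^{n/2})^\nu$. For $t\geq3$, the space $S(h)$ contains a non-zero vector from a fixed set of size at most $nQ^{n/3}+n^2Q^{2b}$. So $\Sigma\leq Q^{n/3+(\nu-1)n+o(n)}$.

\smallskip
\emph{Class $\mathcal C_3$.} Here $M$ acts semilinearly over an extension $F_1$ of $F$ of degree $t\geq2$. If $h$ does not commute with $\xi\in F_1$, then $\ker(h-\lam)\cap\xi\ker(h-\lam)=0$, which is impossible as $\nu<n/2$. So $S(h)$ is an $F_1$-subspace. Hence $\nu\geq2$ and $\Sigma\leq Q^{\nu n/t}$.

\smallskip
\emph{Class $\mathcal C_4$.} Here $V=V_1\otimes V_2$ with $2\leq\dim V_1\leq\dim V_2$, and $h=h_1\otimes h_2$. If $v\in V_1$ and $h_1v$ are independent, then $h-\lam$ is injective on $v\otimes V_2$, whence $\nu\geq\sqrt n$. So $h_1$ is scalar and $S(h)=V_1\otimes U$ for a subspace $U$ of $V_2$. Hence $\Sigma\leq Q^{\nu n/4}$.

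\smallskip
\emph{Class $\mathcal C_5$.} Here $V=V_0\otimes_{F_0}F$ for a subfield $F_0$ of index $t\geq2$, and $h=ah_0$ with $a\in F^\times$ and $h_0\in GL(V_0)$. The eigenvalue $\lam/a$ of $h_0$ has multiplicity greater than $n/2$, so it lies in $F_0$. Therefore $S(h)$ has a basis in $V_0$, and $\Sigma\leq Q^{\nu n/t}$.

\smallskip
\emph{Classes $\mathcal C_6$ and $\mathcal C_7$.} Here $M$ normalizes an absolutely irreducible group $R$, which is a group of symplectic type or a product $GL(V_1)\otimes\cdots\otimes GL(V_t)$ with $t\geq2$ factors of equal dimension. Every $1\neq a\in R$ satisfies $\rk(a-1)\geq\sqrt n$. This is clear if $a$ is scalar. Otherwise, in the first case $a$ is conjugate to a non-trivial scalar multiple of itself, so its eigenspaces have dimension at most $n/2$, and in the second case we argue as for $\mathcal C_4$. By Schur's lemma, $h$ fails to commute with some element of $R$. Their commutator $a$ satisfies $0<\rk(a-1)\leq2b$, a contradiction. So $\Sigma=0$.

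\smallskip
\emph{Class $\mathcal S$.} By Proposition \ref{known}(2), if $\Sigma\neq0$, then $V$ is a fully deleted permutation module and $h$ is a scalar multiple of a permutation of degree $m\leq n+2$. This permutation has an eigenspace of codimension at most $b+2$ on the permutation module. So it has at least $m-b-2$ cycles, and moves at most $2b+4$ points. Hence $\Sigma\leq n^{O(1)}$.
\end{proof}

In cases (a)--(c) with $\nu(x)=1$, the bound \eqref{union} gives nothing. Instead we examine the characteristic polynomial of $sy$. The next lemma is a counting version of Levelt's rigidity theorem for hypergeometric groups, see \cite[Theorem 3.5]{BH}.

\begin{lemma}\label{levelt}
Let $\nu(x)=1$. For every polynomial, the number of $y\in x^G$ such that $sy$ has this characteristic polynomial is at most $Q^{en/2+o(n)}$.
\end{lemma}

\begin{proof}
Write $y(w)=\lam(w+f(w)v)$ with $v\in V$ and $f\in V^*$. The formula for the determinant of a rank one perturbation gives
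$$\det(X-\lam\up sy)=\det(X-s)\Big(1-\sum_{i\geq1}f(s^iv)X^{-i}\Big).$$
So the polynomial determines $f(s^iv)$ for all $i\geq1$, and hence for all $i\in\mathbb Z$. We count the pairs $(v,f)$ with these values. By Lemma \ref{count}(1) we may fix $U=F[s]v$; let $m=\dim U$. In the linear case there are at most $Q^m$ choices for $v$, and then at most $Q^{n-m}$ choices for $f$.

In the other cases $f=a(\,\cdot\,,v)$ for some $a\in F^\times$, which we may fix. Recall that $q$ is odd if $G$ is orthogonal. Let $R=U\cap U^\perp$ and $l=\dim R\leq n-m$. Fix one solution $v$, and let $v'$ be another. Both generate $U$, and $(s^iv,v)=(s^iv',v')$ for all $i$. So $s^iv\mapsto s^iv'$ defines an isometry of $U$ that commutes with $s$. The induced isometry of the non-degenerate space $U/R$ determines $v'$ modulo $R$. As $s$ is cyclic on $U/R$, Lemma \ref{count}(3) bounds the number of solutions by $Q^{l+(m-l)/2+o(n)}\leq Q^{n/2+o(n)}$.
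\end{proof}

\begin{lemma}\label{index2}
Let $\nu(x)=1$, and let $M$ be as in case \textup{(a)}, \textup{(b)} or \textup{(c)} of Lemma \textup{\ref{small}}. Then $P_M(x)\leq Q^{-en/4+o(n)}$.
\end{lemma}

\begin{proof}
In case (a), there are $Q^{o(n)}$ conjugates of $M$ for which $s$ stabilizes both summands. By Lemma \ref{small}, these contribute at most $Q^{-en/2+o(n)}$ to $P_M(x)$, and we disregard them.

Suppose that $H$ lies in one of the remaining conjugates of $M$. Let $X^n+a_1X^{n-1}+\cdots+a_n$ be the characteristic polynomial of $sy$. It is determined by $a_1,\ldots,a_m$, where $m=\lfloor en/2\rfloor$. Indeed, if $e=1$, then $a_{n-i}=(-1)^na_i^q$ for all $i$, with $a_0=1$.

In case (a), $s$ interchanges the summands and $y$ stabilizes them. So $sy$ interchanges them, and $a_i=0$ for $i$ odd. In case (b), there is $a\in F^\times$ such that all $a^{-i}a_i$ lie in the subfield of index $2$. In case (c), $sy$ is a similarity of determinant $1$ of a non-degenerate bilinear or hermitian form, so the polynomial is determined by the multiplier and by $a_1,\ldots,a_{\lfloor n/2\rfloor}$. In each case the polynomial belongs to a set of size at most $Q^{en/4+O(1)}$ that does not depend on the conjugate of $M$. As $|x^G|\geq Q^{en-O(1)}$ by Lemma \ref{frames}, the result follows from Lemma \ref{levelt}.
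\end{proof}

\begin{propo}\label{nonsubspace}
The probability that $H$ lies in a maximal subgroup of $G$ that is not a subspace subgroup is at most $Q^{-n/6+o(n)}$.
\end{propo}

\begin{proof}
Replacing $x$ by a power does not decrease this probability, so we may assume that $x$ has prime order modulo $Z(G)$. By \eqref{union} and Lemmas \ref{large}, \ref{small} and \ref{index2}, we have $P_M(x)\leq Q^{-n/6+o(n)}$ for every $M$. By Proposition \ref{known}(3), there are $Q^{o(n)}$ conjugacy classes of maximal subgroups.
\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorems \textup{\ref{prob}} and \textup{\ref{main}}]
Part (1) of Theorem \ref{prob} is Proposition \ref{bounded}. Let $\ep>0$. By Propositions \ref{subspace} and \ref{nonsubspace} there is $r_0$ such that, for $r\geq r_0$ and all $q$, we have $\PP(s,x)\geq c_2/(2\log^2n)$, and $\PP(s,x)\geq(1-q\up)^2-\ep$ if $s$ is unipotent. Here $n\leq 2r+1$. For $r<r_0$ we apply part (1). This proves (2) and (3). Theorem \ref{main} follows from part (3) and Lemma \ref{obstr}.
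\end{proof}

\begin{proof}[Proof of Corollaries \textup{\ref{cor1}} and \textup{\ref{cor2}}]
If $(s,s)$ is exceptional, then $s$ is an involution. A regular unipotent element is an involution only in $PSL_2(q)$ with $q$ even. This gives Corollary \ref{cor1}.

Each group in Corollary \ref{cor2} contains an element $x$ with $\nu(x)=1$, namely a transvection or the negative of a suitable reflection. If $\lan s,y\ran$ is irreducible for a conjugate $y$ of $x$, then the line $S(y)$ generates $V$ as an $F[s]$-module. So every witness is cyclic, and hence regular by Lemma \ref{jordan}. In $Sp_n(q)$ with $q$ even it does not have the eigenvalue $1$, by Lemma \ref{obstr}. Conversely, an element satisfying the stated conditions is regular and is not the first member of an exceptional pair, again by Lemma \ref{jordan}. So it is a witness by Theorem \ref{main}.
\end{proof}

\begin{rem}\label{sharp}
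Let $G=SL_n(q)$ and let $x$ be a transvection. Then $H$ can be irreducible only if $S(y)$ generates $V$ and $S^*(y)$ generates $V^*$. So Lemma \ref{rho}, inequality \eqref{irr} and Proposition \ref{nonsubspace} give
$$\PP(s,x)=\prod_\pi(1-q^{-\deg\pi})^2+O(q^{-n/7}),$$
where $\pi$ runs over the distinct irreducible factors of the characteristic polynomial of $s$. For $s$ unipotent the main term is $(1-q\up)^2$. If $q=2$ and the characteristic polynomial of $s$ is the product of all irreducible polynomials $\pi\neq X$ up to a given degree, the main term has order of magnitude $1/\log^2n$. Thus the bounds in Theorem \ref{prob}(2) and (3) are attained, the latter up to a constant factor.
\end{rem}

\end{document}
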